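\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Risk{\mathrm{Risk}}
\def\Reg{\mathrm{Reg}}
\def\CB{\mathrm{CB}}
\def\sel{\hat\theta_{\mathrm{sel}}}
\def\avg{\hat\theta_{\mathrm{avg}}}
\def\ctheta{\check\theta}
\def\ttheta{\tilde\theta}

\title{Optimal Tuning of Arbitrary Estimators in the Normal Means Problem\\
via a Sequential Coupled Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to choose among $M$ arbitrary estimators of a normal mean vector in
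$\R^n$, all computed from the same data, when the noise level is known only up
to a factor of two. We show that minimizing the coupled bootstrap risk estimate
can pick the worst candidate with probability tending to one, and we propose a
\emph{sequential coupled bootstrap} in its place. The method calls each
candidate as a black box, at most $n+1$ times. It satisfies an oracle inequality
at the original noise level, for every mean vector and with no assumptions on
the candidates. As a consequence, the classical asymptotic optimality of tuning
for linear smoothers has a counterpart for arbitrary estimators. We then
determine the minimax regret of tuning, up to a logarithmic factor. On a ball of
squared radius $R\le n$, in units of the noise variance, it is
$\min\{R,R^{3/4}\sqrt{\log M}\}$ when the variance is known, and an unknown
variance adds $R^{3/2}/\sqrt n$. The proposed method attains both rates. Tuning
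arbitrary estimators is thus polynomially harder than tuning linear ones, for
which the exponent of $R$ is $1/2$.
\end{abstract}

\section{Introduction}

A risk estimate is seldom an end in itself. One usually computes it for several
estimators, or for several values of a tuning parameter, and keeps the candidate
whose estimate is smallest. What matters then is whether the tuned estimator
does nearly as well as the best candidate. This is well understood for linear
smoothers. Much less is known for the procedures that motivate bootstrap risk
estimates, such as stepwise regression, trees, or a lasso with internal
cross-validation. This paper treats the question for arbitrary estimators.

We work with the model
\begin{equation}
\label{eq:model}
Y\sim N(\theta,\sigma^2I_n),\qquad s/2\le\sigma\le s,
\end{equation}
where $\theta\in\R^n$ and $\sigma$ are unknown, and the rough scale $s$ is given.
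When we say that $\sigma$ is known, we mean that $\sigma=s$. The risk of an
estimator $g$ is $\Risk(g)=\E\|g(Y)-\theta\|^2$, where the norm is Euclidean and
the expectation includes any auxiliary randomness. Fixed-X regression is a
special case, with $g(Y)$ the vector of fitted values.

We are given measurable maps $g_1,\ldots,g_M:\R^n\to\R^n$, with $M\ge2$, and must
choose an index $\hat J$ from the data. The \emph{regret} of this choice is
$$
\Risk(g_{\hat J})-\min_j\Risk(g_j).
$$
The benchmark is the best candidate applied to the full data $Y$, at the original
noise level. Throughout, $c$ and $C$ denote positive universal constants whose
values may change from line to line.

\subsection{The coupled bootstrap}

Stein's unbiased risk estimator, or SURE \citep{stein1981}, needs a weakly
differentiable $g$. The coupled bootstrap (CB) of \citet{oliveira2021}, which
builds on \citet{tian2020}, removes this restriction. For known $\sigma$ and
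$\alpha>0$, it draws independent $\omega^b\sim N(0,\sigma^2I_n)$, forms
$Y^{*b}=Y+\sqrt\alpha\omega^b$ and $Y^{\dagger b}=Y-\omega^b/\sqrt\alpha$, and
reports
$$
\CB_\alpha(g)=\frac1B\sum_{b=1}^B\Big(\|Y^{\dagger b}-g(Y^{*b})\|^2
-\|\omega^b\|^2/\alpha\Big)-n\sigma^2 .
$$
Since $Y^{*b}$ and $Y^{\dagger b}$ are independent, this is unbiased for
$\Risk_\alpha(g)$, the risk at noise variance $(1+\alpha)\sigma^2$. Oliveira et
al.\ use it to tune an image denoiser, and observe that tuning tolerates large
values of $\alpha$. They give no guarantee for the tuned estimator, and they
single out the effect of an unknown $\sigma$ as an important open problem.

\subsection{What does minimizing CB select?}

The gap between the two noise levels can defeat CB tuning, even when $\alpha$ is
nearly as small as $1/n$.

\begin{proposition}
\label{prop:fail}
Let $\sigma=1$ and $\theta=0$. Let $\alpha=\alpha_n\le1$ satisfy
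$n\alpha\to\infty$, and let $B=B_n$ be arbitrary. For each $\epsilon\in(0,1)$
there are three estimators, one with risk $\epsilon n$, such that the minimizer
$\hat J$ of $\CB_\alpha(g_j)$ has $\Risk(g_{\hat J})=(1-o(1))n$.
\end{proposition}

\begin{proof}
For $u\in[0,1]$, let $\pi(y)=(-1)^{\lfloor u+\|y\|^2/(\alpha n)\rfloor}$. The
variable $I=(\|Y^{*b}\|^2-\|Y\|^2)/(\alpha n)$ has mean one and variance
$2/n+4/(n\alpha)$. Averaged over $u$, the probability that
$\pi(Y^{*b})=\pi(Y)$ is at most $\E|I-1|$. We may therefore choose $u=u_n$ so that
this probability tends to zero.

Fix $a$ with $\|a\|^2=n$, and take $g_\pm(y)=a\,1\{\pi(y)=\pm1\}$ and
$g_0=\sqrt\epsilon\,a$. Since $\E|\langle Y^{\dagger b},a\rangle|=o(n)$, each
candidate satisfies
$\CB_\alpha(g)-\CB_\alpha(0)=B^{-1}\sum_b\|g(Y^{*b})\|^2+o_P(n)$. Up to $o_P(n)$,
this equals $0$ for $g_{\pi(Y)}$, $n$ for $g_{-\pi(Y)}$, and $\epsilon n$ for
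$g_0$. With probability tending to one we thus select $g_{\pi(Y)}$, whose loss at
$Y$ is $n$.
\end{proof}

One can avoid this failure by never returning to $Y$. Fit the candidates on a
single $Y^{*b}$, and combine them using $Y^{\dagger b}$. This is the sample
cloning of \citet{nemirovski2000}. With exponential weights \citep{leung2006}, it
gives risk at most $\min_j\Risk_\alpha(g_j)+C\sigma^2(\log M)/\alpha$ for
$\alpha\le1$. But the benchmark has now changed, and $\Risk_\alpha(g_j)$ may be
much larger than $\Risk(g_j)$.

\subsection{Proposed method}

Our method, the \emph{sequential coupled bootstrap} (SCB), chains many small CB
splits together. Each split is applied to the training vector left by the
previous one, after shrinking that vector toward a pilot estimate so that its
variance does not grow. There are two parameters, an integer $B\ge1$ and a number
$\gamma\in(0,1]$.

\paragraph{Step 1: pilot.}
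Draw independent $\omega,\omega'\sim N(0,s^2I_n)$, and set $Y^*=Y+\omega$ and
$Y^{**}=Y^*+\omega'$. Let $z_j$ be the projection of $\omega'$ onto the span of
the residual $Y^{**}-g_j(Y^{**})$, and let $z$ be the longest of
$z_1,\ldots,z_M$. Let $\hat p$ be the point of $[1/3,4/9]$ nearest to
$\|z\|^2/(ns^2)$. If $\sigma$ is known, take $\hat p=1/3$ instead. Writing $\Pi$
for projection onto the ball with center $Y^*$ and radius $5s\sqrt n$, set
$$
\hat v=1/\hat p-2\in[1/4,1],\qquad \ctheta=\Pi(Y^{**}-z/\hat p).
$$
These are pilot estimates of $v=\sigma^2/s^2$ and of $\theta$.

\paragraph{Step 2: path.}
Define
$$
X_0=Y-\hat v\omega,\qquad
f_j(x)=\Pi\,g_j\Big(\frac{x+\hat vY^*}{1+\hat v}\Big),
$$
so that $f_j(X_0)=\Pi g_j(Y)$. Let $\delta=1/(6n)$ and
$\tau^2=s^2\hat v(1+\hat v)$. Draw $K$ uniformly from $\{0,\ldots,B-1\}$. For
$b=1,\ldots,K$, draw independent $\xi_b\sim N(0,\tau^2I_n/(1+\delta))$ and set
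\begin{equation}
\label{eq:path}
S_b=\ctheta+\frac{X_{b-1}-\ctheta}{\sqrt{1+\delta}},\qquad
X_b=S_b+\sqrt\delta\,\xi_b,\qquad T_b=S_b-\xi_b/\sqrt\delta .
\end{equation}

\paragraph{Step 3: weights.}
Let $\eta=\gamma/(4000ns^2)$ and $\beta=1/(B+1)$. Start from $w_j=1/M$, and
traverse the path backward, toward the data. For $b=K,\ldots,1$, put
$\bar f=\sum_jw_jf_j(X_b)$ and update
\begin{align}
\label{eq:exp}
\tilde w_j&\propto w_j\exp\Big\{-\eta\Big(\|T_b-f_j(X_b)\|^2
-\frac\gamma2\|f_j(X_b)-\bar f\|^2\Big)\Big\},\qquad \sum_j\tilde w_j=1,\\
\label{eq:share}
w_j&\leftarrow(1-\beta)\tilde w_j+\beta/M .
\end{align}
Finally, draw $\hat J$ from $w$. The \emph{selected} and \emph{averaged}
estimates are
$$
\sel=\Pi g_{\hat J}(Y),\qquad \avg=\sum_jw_j\Pi g_j(Y).
$$

Both outputs use the candidates as fitted to the original data, and each $g_j$ is
evaluated at most $B+1$ times. The projection only guards against wild
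candidates. Outside an event of exponentially small probability, it increases no
loss, and it leaves every point within $2s\sqrt n$ of $\theta$ unchanged.

\subsection{Summary of contributions}

\begin{itemize}
\item Section \ref{sec:oracle} proves an oracle inequality for SCB, valid for
  every $\theta$ and all measurable candidates. Its leading term is the best risk
  at the original noise level. Losses at an elevated noise level enter only the
  remainder, and we show that they cannot be removed from it altogether.
\item Section \ref{sec:minimax} determines the minimax regret of tuning up to a
  logarithmic factor, for both known and unknown $\sigma$. SCB attains it, although
  the lower bound allows rules with complete knowledge of the candidates and
  unlimited computation.
\item Section \ref{sec:discussion} discusses what remains open. The appendices
  contain the supporting lemmas and the construction behind the lower bound.
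\end{itemize}

\subsection{Related work}

For linear smoothers, \citet{li1987} proved that tuning by $C_p$ or by generalized
cross-validation is asymptotically optimal. Finite-sample results for combining
projection and affine estimators are due to \citet{leung2006},
\citet{dalalyan2012} and \citet{bellec2018}; see also \citet{peng2026}.
\citet{bellec2018} asks whether dependence between the candidates and the data
carries an extra price, and shows that for affine candidates it does not.
\citet{bellec2021} prove oracle inequalities for SURE tuning of Lipschitz
estimators, and \citet{barnhard2026} treats regular parametric families.
\citet{liu2024} and \citet{chattopadhyay2026} reduce the variance of CB through
antithetic draws, which leaves its noise-elevated target unchanged.

Two earlier papers allow arbitrary candidates, and are the closest to ours.
\citet{baraud2014} select among arbitrary estimators with unknown variance. Their
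bound has a leading constant larger than one, and an added term that measures how
well a candidate is approximated by a prescribed family of low-dimensional linear
spaces. \citet{ordentlich2020} considers two arbitrary denoisers for discrete
data. He shows that minimizing an unbiased loss estimate can fail, and that for
the binary symmetric channel, adding a little noise gives regret $o(n)$.
Proposition \ref{prop:fail} is in the spirit of his counterexample.

Several ingredients of SCB are borrowed. Sequential validation underlies the
progressive mixtures of \citet{yang2000} and \citet{catoni2004}, whose benchmarks
are trained on part of the data. Reading a noising path backward as a stream of
observations is the viewpoint of stochastic localization \citep{eldan2013}. The
update \eqref{eq:share} is the fixed share rule of \citet{herbster1998}, and the
exponent in \eqref{eq:exp} is a gradient of the $Q$-aggregation criterion
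\citep{dai2012}. The rule for choosing $z$ is a form of Monte Carlo generalized
cross-validation \citep{girard1989}. Our proof uses the fact that a slightly more
informative data set has nearly the same law, as does sample amplification
\citep{axelrod2020}. The lower bound uses secret sharing
\citep{shamir1979,benaloh1988}, threshold decoding of random codes
\citep{shannon1957}, and soft covering \citep{han1993}.

\section{Oracle inequality}
\label{sec:oracle}

\subsection{Main result}

The remainder in our inequality depends on how well the best candidate does on
the noisier vector $Y^{**}\sim N(\theta,(\sigma^2+2s^2)I_n)$. Define
\begin{equation}
\label{eq:D}
D=\bigg(\E\bigg[\min\Big\{n,\ \log M+\min_j
\frac{\|g_j(Y^{**})-\theta\|^2}{s^2}\Big\}^2\bigg]\bigg)^{1/2}.
\end{equation}
We always have $\log2\le D\le n$. The method does not need to know $D$.

\begin{theorem}
\label{thm:oracle}
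Under \eqref{eq:model}, for every $\theta$, all measurable $g_1,\ldots,g_M$, and
all $B\ge1$ and $\gamma\in(0,1]$,
$$
(1-\gamma)\Risk(\sel)+\gamma\Risk(\avg)\le\min_j\Risk(g_j)+\frac{Cs^2}{\gamma}
\bigg\{\Big(\frac nB+\sqrt D\Big)\log M
+\sqrt D\log\Big(1+\frac{B\sqrt D}{n}\Big)+\frac{D^2}n\bigg\}.
$$
If $\sigma$ is known, the term $D^2/n$ can be dropped.
\end{theorem}

Taking $B=n$ gives the following simpler form.

\begin{corollary}
\label{cor:oracle}
Let $B=n$ and $\Delta=s^2\{\sqrt D\log(M+D)+D^2/n\}$, with the last term omitted
if $\sigma$ is known. For $\gamma\le1/2$,
$$
\Risk(\sel)\le(1+2\gamma)\min_j\Risk(g_j)+C\Delta/\gamma .
$$
For $\gamma=1$, we have $\Risk(\avg)\le\min_j\Risk(g_j)+C\Delta$.
\end{corollary}

\begin{remark}
Write $R_*=\min_j\Risk(g_j)/s^2$, and consider a sequence of problems with
$D=O(R_*)$ and $\log M=o(\sqrt{R_*})$. If $\sigma$ is unknown, suppose also that
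$R_*=o(n)$. Then $\Delta=o(s^2R_*)$. Letting $\gamma\to0$ slowly enough, we get
$$
\Risk(\sel)\le(1+o(1))\min_j\Risk(g_j).
$$
This is asymptotic optimality in risk, without linearity, continuity, stability
or concentration of the losses. For known $\sigma$, it suffices that
$\sqrt D\log(M+D)=o(R_*)$. The loss at the elevated noise level may therefore be
almost the square of the oracle risk.
\end{remark}

\begin{remark}
The candidate that controls $D$ need not be the one with the smallest risk.
Suppose that $\theta$ is a combination of $k\ge1$ columns of an arbitrary design
matrix with $p$ columns, and that the list includes best subset regression of size
$k$. The error of this fit is at most twice the largest projection of the noise
onto a span of at most $2k$ columns. Hence $D\le C(k\log(ep)+\log M)$, whatever
the other candidates are.
\end{remark}

\subsection{Proof of the oracle inequality}

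In this subsection we rescale so that $s=1$. We use the Chernoff bounds
\begin{equation}
\label{eq:chisq}
\P(\chi_n^2>an)\le2^ne^{-3an/8},\qquad
\E[\chi_n^21\{\chi_n^2>an\}]\le n2^{n+2}e^{-3an/8}.
\end{equation}
The second bound is at most $2$ when $a=4$. On the event
$\mathcal A=\{\|Y^*-\theta\|\le3\sqrt n\}$, the ball defining $\Pi$ contains
$\theta$. Its squared diameter is $H=100n$.

We need three lemmas, which are proved in Appendix \ref{app:lemmas}. The first
describes the pilot.

\begin{lemma}
\label{lem:pilot}
We have $\E[\|\ctheta-\theta\|^21_{\mathcal A}]\le CD$ and
$n\E(\hat v-v)^2\le C(1+D^2/n)$.
\end{lemma}

The second says that, in expectation, a candidate that beats the current mixture
gains log weight, up to a term for bias in the test vector.

\begin{lemma}
\label{lem:step}
Let $\theta,f_1,\ldots,f_M$ lie in a convex set of squared diameter at most $H$.
Let $w$ be a positive probability vector, and put
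$$
\bar f=\sum_iw_if_i,\qquad
Q=\gamma\|\bar f-\theta\|^2+(1-\gamma)\sum_iw_i\|f_i-\theta\|^2 .
$$
Let $\tilde w$ be the update \eqref{eq:exp}, with $\eta=\gamma/(40H)$ and test
vector $T\sim N(\theta+e,t^2I_n)$, where $t^2\le H$. Then for every $j$,
$$
\E\log(w_j/\tilde w_j)\le\eta\big(\|f_j-\theta\|^2-Q+3\|e\|^2/\gamma\big).
$$
\end{lemma}

The third compares expectations under two nearby laws.

\begin{lemma}
\label{lem:measure}
Suppose that $\E'(d\P/d\P'-1)^2\le\chi^2$, and let $\Psi\ge0$ be bounded. Then
$$
\E\Psi-\E'\Psi-\frac\beta M\E'e^\Psi\le\chi\big\{1+\log M+\log(1+\chi/\beta)\big\}.
$$
\end{lemma}

The difficulty is that no test vector is left for $X_0$, the one point at which we
need the weights to be good. We therefore analyze a hypothetical run of the
method, started one step earlier, in which $X_1$ has the law of the actual $X_0$.
If the actual weights had large regret against candidate $j$, the last update of
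the hypothetical run would raise the expected log weight of $j$ substantially.
This is impossible, because the two runs apply the same algorithm to inputs with
almost the same law.

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Off $\mathcal A$, both outputs have loss at most $C\|Y^*-\theta\|^2$. By
\eqref{eq:chisq}, this event contributes at most $C$ to their risks. Until the
last step, we condition on $(Y^*,Y^{**})$ and assume that $\mathcal A$ holds. This
fixes $\ctheta$, $\hat v$ and the maps $f_i$. Fix an index $j$, and put
$$
m^2=\|\ctheta-\theta\|^2+n(\hat v-v)^2\le Cn .
$$

\emph{The actual run.} The vector $Y^\dagger=Y-v\omega$ has law
$N(\theta,v(1+v)I_n)$ and is independent of $(Y^*,Y^{**})$. With
$\lambda=(1+\hat v)/(1+v)$, we have $X_0=Y^*+\lambda(Y^\dagger-Y^*)$. Hence
$X_0\sim N(\ttheta,\kappa\tau^2I_n)$, where
$$
\ttheta=\theta+(1-\lambda)(Y^*-\theta),\qquad
\kappa=\frac{v(1+\hat v)}{\hat v(1+v)}\in[2/5,5/2].
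$$
Since $v,\hat v\in[1/4,1]$ and $\mathcal A$ holds,
\begin{equation}
\label{eq:mismatch}
\|\ttheta-\theta\|^2+n(\kappa-1)^2\le Cn(\hat v-v)^2 .
\end{equation}
Write $\P$ for the resulting law of $(X_0,\xi_1,\ldots,\xi_B)$.

\emph{The hypothetical run.} Let $\P'$ be the same law, except that
$$
X_0\sim N\big(\ctheta+\sqrt{1+\delta}\,(\ttheta-\ctheta),\ \kappa'\tau^2I_n\big),
\qquad \kappa'=\kappa+\delta(\kappa-1).
$$
By \eqref{eq:path}, under $\P'$ both $X_1$ and $T_1$ have mean $\ttheta$. The
covariance of $X_1$ is $\kappa\tau^2I_n$, and its cross-covariance with $T_1$ is
$(\kappa-1)\tau^2I_n$. So $X_1$ has the same law under $\P'$ as $X_0$ has under
$\P$. Moreover, given $(X_1,\xi_2,\xi_3,\ldots)$,
$$
T_1\sim N(\theta+e,t^2I_n),\qquad e=\ttheta-\theta+(1-1/\kappa)(X_1-\ttheta),
$$
where $t^2\le\tau^2(\kappa'+1/\delta)\le18n\le H$. By \eqref{eq:mismatch},
$\E'\|e\|^2\le Cn(\hat v-v)^2$.

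The two laws are close. With $\chi^2=\E'(d\P/d\P'-1)^2$, a Gaussian integral gives
$$
\log(1+\chi^2)=-\frac n2\log\big\{1-(1-\kappa/\kappa')^2\big\}
+\frac{(\sqrt{1+\delta}-1)^2\|\ttheta-\ctheta\|^2}{(2\kappa'-\kappa)\tau^2}.
$$
As $\delta\le1/6$, we have $\kappa'\ge0.3$, $2\kappa'-\kappa\ge0.2$, and
$|1-\kappa/\kappa'|=\delta|\kappa-1|/\kappa'\le1/3$. By \eqref{eq:mismatch}, the
right side is at most $C\delta^2m^2\le C$. Therefore
\begin{equation}
\label{eq:chi}
\chi\le Cm/n .
\end{equation}

\emph{Telescoping.} Let $W^{(k)}$ denote the final weights for a path of length
$k$, and let $\Psi_k=-\log W^{(k)}_j$. Then $\Psi_0=\log M$ and
$0\le\Psi_k\le\log(M/\beta)$. Let $Q_k$ be the quantity $Q$ of Lemma
\ref{lem:step} for the weights $W^{(k)}$ and the vectors $f_i(X_0)$. Put
$\ell_j=\|f_j(X_0)-\theta\|^2$.

Consider a path of length $k+1$ under $\P'$, and let $w$ be the weights just before
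the last update. They are computed from $(X_1,\xi_2,\ldots,\xi_{k+1})$ exactly as
$W^{(k)}$ is computed from $(X_0,\xi_1,\ldots,\xi_k)$. Thus $(w,X_1)$ has the same
law under $\P'$ as $(W^{(k)},X_0)$ has under $\P$. Lemma \ref{lem:step} gives
$$
\eta\big(\E Q_k-\E\ell_j-3\E'\|e\|^2/\gamma\big)\le\E\Psi_k+\E'\log\tilde w_j .
$$
Solving \eqref{eq:share} for $\tilde w_j$ gives
$$
\log\tilde w_j=-\Psi_{k+1}+\log\Big(1-\frac\beta Me^{\Psi_{k+1}}\Big)-\log(1-\beta)
\le-\Psi_{k+1}-\frac\beta Me^{\Psi_{k+1}}+\frac1B .
$$
We sum over $k=0,\ldots,B-1$ and discard the negative terms involving $\Psi_B$.
Since $K$ is uniform,
$$
\eta B\big(\E Q_K-\E\ell_j-3\E'\|e\|^2/\gamma\big)\le1+\log M
+\sum_{k=1}^{B-1}\Big(\E\Psi_k-\E'\Psi_k-\frac\beta M\E'e^{\Psi_k}\Big).
$$
Apply Lemma \ref{lem:measure} and \eqref{eq:chi} to each summand, and recall that
$1/\eta=4000n/\gamma$. This yields
$$
\E Q_K\le\E\ell_j+\frac C\gamma\Big\{\Big(\frac nB+m\Big)\log M
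+m\log\Big(1+\frac{Bm}n\Big)+n(\hat v-v)^2\Big\}.
$$

\emph{Removing the conditioning.} The left side is $1-\gamma$ times the
conditional risk of $\sel$, plus $\gamma$ times that of $\avg$. On $\mathcal A$ we
have $\ell_j\le\|g_j(Y)-\theta\|^2$. Lemma \ref{lem:pilot} and
$\log2\le D\le n$ give $\E[m^21_{\mathcal A}]\le CD$. For $a>0$, the functions
$\sqrt y$ and $\sqrt y\log(1+a\sqrt y)$ are increasing and concave in $y$. The
theorem now follows from Jensen's inequality and the second bound in Lemma
\ref{lem:pilot}, with additive constants absorbed into $\sqrt D\log M$. If
$\sigma$ is known, then $\hat v=v$ and the last term vanishes.
\end{proof}

\subsection{Necessity of a term beyond the oracle risk}

One might hope to replace $D$ by the oracle risk itself. No method can do this,
even with $M=2$ and $\sigma$ known.

\begin{proposition}
Let $\sigma=1$. There are sets $\Theta_+,\Theta_-\subseteq\R^n$ and estimators
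$g_+,g_-$ such that, as $n\to\infty$,
$$
\sup_{\theta\in\Theta_\pm}\Risk(g_\pm)\to0,\qquad
\inf_g\sup_{\theta\in\Theta_+\cup\Theta_-}\Risk(g)\to\infty .
$$
\end{proposition}

\begin{proof}
Let $a=a_n\to\infty$ solve $ne^{-a^2/2}=a^{-3/4}$. Split $\{-a,a\}^n$ into
$\Theta_\pm$ according to the product of the signs, and let $g_\pm(Y)$ be a
nearest point of $\Theta_\pm$.

Suppose that $\theta\in\Theta_+$ and that $g_+(Y)$ is wrong in coordinate $i$. By
parity, it is also wrong in some coordinate $k\ne i$. Correcting both stays in
$\Theta_+$, so it cannot reduce the distance to $Y$. Hence
$\theta_iY_i+\theta_kY_k\le0$. With $\Phi$ the standard normal distribution
function, a union bound gives
$\Risk(g_+)\le4a^2n^2\Phi(-\sqrt2a)\le Ca^{-1/2}$. The same argument applies to
$g_-$.

Under the uniform prior on $\{-a,a\}^n$, any estimator gets each sign wrong with
probability at least $\Phi(-a)$. Its Bayes risk is thus at least
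$na^2\Phi(-a)\ge ca^{1/4}$.
\end{proof}

\section{Minimax regret}
\label{sec:minimax}

\subsection{The optimal rate}

For $1\le R\le n$, let $\mathbb B=\{x\in\R^n:\|x\|^2\le s^2R\}$. For a set $\Sigma$
of noise levels, define
$$
\Reg(\Sigma)=\frac1{s^2}\ \sup_{g_1,\ldots,g_M:\R^n\to\mathbb B}\ \inf_{\hat J}\
\sup_{\theta\in\mathbb B,\,\sigma\in\Sigma}
\Big\{\Risk(g_{\hat J})-\min_j\Risk(g_j)\Big\}.
$$
The infimum is over all randomized rules, which may be tailored to the candidates.

\begin{theorem}
\label{thm:minimax}
Let $M\ge2$, $1\le R\le n$, and $\psi=\min\{R,R^{3/4}\sqrt{\log M}\}$. Then
\begin{align*}
\frac{c\,\psi}{\log^{5/2}(eR)}&\le\Reg(\{s\})\le C\psi,\\
c\Big(\frac{\psi}{\log^{5/2}(eR)}+\frac{R^{3/2}}{\sqrt n}\Big)
&\le\Reg([s/2,s])\le C\Big(\psi+\frac{R^{3/2}}{\sqrt n}\Big).
\end{align*}
The upper bounds are attained by the SCB index $\hat J$, with
$B=\lceil n/\sqrt R\rceil$ and a suitable $\gamma$.
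\end{theorem}

\begin{remark}
For affine candidates with bounded operator norms and known $\sigma$, the regret of
$C_p$ is at most of order $\sqrt{R\log M}+\log M$ when the oracle risk is of order
$R$ \citep[Proposition 3.1]{bellec2018}. Arbitrary dependence on the data raises
the exponent from $1/2$ to $3/4$. By Corollary \ref{cor:oracle}, the exponent $1/2$
is recovered if we may average the candidates instead of choosing one.
\end{remark}

\begin{remark}
The theorem also quantifies the effect of estimating $\sigma$ on model selection,
a question raised by \citet{oliveira2021}. Up to logarithms, the rate is unchanged
when $R\le(n\log M)^{2/3}$. Beyond that point, the term $R^{3/2}/\sqrt n$ dominates,
and no rule can avoid it.
\end{remark}

We prove the theorem in the next three subsections, again with $s=1$.

\subsection{Upper bound}

Every loss is at most $4R$, so we may assume that $\log M\le\sqrt R$. Then
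$D\le5R$. Let $\Delta_0=\sqrt R\log M+R^2/n\le2R$, omitting the second term if
$\sigma$ is known. For our choice of $B$, the remainder in Theorem
\ref{thm:oracle} is at most $C\Delta_0/\gamma$.

On $\mathcal A$, the map $\Pi$ fixes every point of $\mathbb B$. By
\eqref{eq:chisq}, $4R\,\P(\mathcal A^c)\le C$. Thus
$\Risk(g_{\hat J})\le\Risk(\sel)+C$, and the regret is at most
$4\gamma R+C\Delta_0/\gamma$. Taking $\gamma=\sqrt{\Delta_0/(2R)}$ gives both upper
bounds.

\subsection{Lower bound for known variance}

Let $\sigma=1$, and let $(J,\theta)$ have a finitely supported prior, with $J$
uniform on $\{1,\ldots,M\}$. Write $\mu(y)=\E[\theta\,|\,Y=y]$ and
$\mu_j(y)=\E[\theta\,|\,Y=y,J=j]$. The next lemma turns the effect of $J$ on the
posterior mean into regret.

\begin{lemma}
\label{lem:reduce}
If $\|\theta\|^2\le R/4$ almost surely, then
$\Reg(\{1\})\ge\sqrt R\,\E\|\mu_J(Y)-\mu(Y)\|$.
\end{lemma}

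\begin{proof}
Let $u_j(y)$ be the unit vector in the direction of $\mu_j(y)-\mu(y)$, or a fixed
unit vector if this difference is zero. Then $g_j=\mu+\sqrt R\,u_j/2$ takes values
in $\mathbb B$. Every selection rule has the same Bayes risk,
$\E\|\mu(Y)-\theta\|^2+R/4$. The Bayes risk of $g_J$ is smaller by
$\sqrt R\,\E\langle u_J(Y),\theta-\mu(Y)\rangle=\sqrt R\,\E\|\mu_J(Y)-\mu(Y)\|$.
It is also at least the prior mean of $\min_j\Risk(g_j)$.
\end{proof}

We therefore need a prior under which learning $J$ moves the posterior mean by a
large amount on average.

\begin{proposition}
\label{prop:prior}
There is a universal $A_0$ such that, for all $A\ge A_0$ and $M\ge2$, there is a
prior as above in some dimension $n_0\le CA^4\log^2(AM)$, with
$\|\theta\|^2\le4n_0$ and
$$
\E\|\mu_J(Y)-\mu(Y)\|\ge\frac{cA\log M}{\log^2A}.
$$
\end{proposition}

The proof is in Appendix \ref{app:prior}. We split $J$ into secret shares, and hide
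each share in its own block of coordinates, using a random code at the threshold of
decodability. The shares are arranged so that, on average, almost $A$ blocks
individually decide whether $J$ can be recovered.

To finish the lower bound, first let $R$ exceed a large constant. The minimax regret
is nondecreasing in $M$, since candidates can be repeated. We may thus assume that
$\log M\le c_1\sqrt R$, which changes $\psi$ by at most a constant factor. Take
$A=c_2R^{1/4}/\sqrt{\log(RM)}$. Choose $c_2$ small enough that $16n_0\le R\le n$,
and then $c_1$ small enough that $A\ge A_0$. Pad $\theta$ with zeros. Lemma
\ref{lem:reduce} and Proposition \ref{prop:prior} give
$$
\Reg(\{1\})\ge\frac{cR^{3/4}\log M}{\sqrt{\log(RM)}\,\log^2R}
\ge\frac{cR^{3/4}\sqrt{\log M}}{\log^{5/2}R}.
$$
For bounded $R$, take $\theta=\pm u$ for a unit vector $u$, with the constant
candidates $\pm u$. The regret is then at least $4\Phi(-1)$.

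\subsection{Lower bound for unknown variance}

It remains to show that $\Reg([1/2,1])\ge cR^{3/2}/\sqrt n$. Put
$\epsilon=R/(30n)$, $b=\sqrt n/4$ and $u=Y/\|Y\|$. The candidates
$g_\pm=(\epsilon b\pm\sqrt R)u/2$ take values in $\mathbb B$, and
\begin{equation}
\label{eq:diff}
\|g_+-\theta\|^2-\|g_--\theta\|^2=\sqrt R\,(\epsilon b-2\langle u,\theta\rangle).
\end{equation}
Compare two scenarios. In the first, $\theta=0$ and $\sigma^2=1$. In the second,
$\theta\sim N(0,\epsilon I_n)$ and $\sigma^2=1-\epsilon$, so that
$\E[\theta\,|\,Y]=\epsilon Y$. In both, $Y\sim N(0,I_n)$.

Suppose that a rule picks $g_+$ with probability $\varphi(Y)$. Add its excess risk
over $g_-$ in the first scenario to its average excess risk over $g_+$ in the
second. The sum is
$$
\epsilon\sqrt R\ \E\big[\varphi(Y)b+(1-\varphi(Y))(2\|Y\|-b)\big]
\ge\epsilon\sqrt R\,b\,\{1-2\P(\|Y\|<b)\}\ge\epsilon\sqrt{Rn}/20,
$$
where we used $\P(\chi_n^2<n/16)\le(e^{15/16}/16)^{n/2}\le0.4$. By \eqref{eq:diff}
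and \eqref{eq:chisq}, values of $\theta$ outside $\mathbb B$ contribute at most
$3\E[\|\theta\|^21\{\|\theta\|^2>R\}]\le\epsilon/1000$. The worst-case regret over
$\mathbb B$ is therefore at least $c\epsilon\sqrt{Rn}$. This completes the proof of
Theorem \ref{thm:minimax}.

\section{Discussion}
\label{sec:discussion}

Arbitrary estimators can be tuned against their risks at the original noise level,
by a method that only evaluates them and needs only a rough value of $\sigma$. The
method never estimates those risks. The proof does not require the test errors along
the path to be accurate for them, and this is why no regularity of the candidates is
needed.

Some gaps remain. The bounds in Theorem \ref{thm:minimax} differ by a factor of
$\log^{5/2}(eR)$. The candidates in the lower bound are artificial, and particular
families, such as stepwise regression paths, may allow smaller regret. Our constants,
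including the one in $\eta$, were chosen to keep the proofs short, and we have not
studied the method numerically. Finally, the path \eqref{eq:path} relies on Gaussian
noise. It would be useful to know whether a similar construction exists when the
noise distribution is itself unknown.

\appendix

\section{Supporting lemmas for Theorem \ref{thm:oracle}}
\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:pilot}}

Let $p=1/(v+2)\in[1/3,4/9]$ and $\Xi=Y^{**}-\theta\sim N(0,I_n/p)$. Then
$\omega'=p\Xi+\zeta$, where $\zeta\sim N(0,(1-p)I_n)$ is independent of $\Xi$. Write
$r_j=Y^{**}-g_j(Y^{**})$. Let $\rho$ be the largest norm of the projection of
$\zeta$ onto one of the spaces $\mathrm{span}(\Xi,r_j)$. These spaces are determined
by $\Xi$ and have dimension at most two, so a union bound gives
$\E\rho^4\le C\log^2M$.

Put $a_j=\|z_j-p\Xi\|$. Since $\langle z_j,\omega'\rangle=\|z_j\|^2$, expanding
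$a_j^2$ gives
\begin{equation}
\label{eq:zj}
\|z_j\|^2=\|p\Xi\|^2+2\langle\zeta,p\Xi\rangle+2\langle\zeta,z_j-p\Xi\rangle-a_j^2,
\qquad|\langle\zeta,z_j-p\Xi\rangle|\le\rho a_j .
\end{equation}
Let $a=\|z-p\Xi\|$. As $z$ is the longest of the $z_j$, we have
$a^2-2\rho a\le a_j^2+2\rho a_j$, and so $a\le a_j+2\rho$ for every $j$. The distance
from $\Xi$ to the span of $r_j$ is at most
$\|\Xi-r_j\|=\|g_j(Y^{**})-\theta\|$. Thus $a_j\le\|g_j(Y^{**})-\theta\|+\rho$. It
follows that
$$
a\le b:=\min_j\|g_j(Y^{**})-\theta\|+3\rho,\qquad \E[\min\{b^2,n\}^2]\le CD^2 .
$$

The variable $G=(\|p\Xi\|^2+2\langle\zeta,p\Xi\rangle)/n-p$ has mean zero and variance
at most $C/n$. By \eqref{eq:zj}, $|\|z\|^2/n-p|\le|G|+2b^2/n$. Clipping can only
reduce this error, and $|\hat p-p|\le1$, so
$|\hat p-p|\le|G|+2\min\{b^2,n\}/n$. Hence
$$
n\E(\hat p-p)^2\le C(1+D^2/n)\le CD .
$$
This holds trivially if $\sigma$ is known. Since $|\hat v-v|\le9|\hat p-p|$, the
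second claim follows.

For the first claim, note that
$Y^{**}-z/\hat p-\theta=\{(\hat p-p)\Xi+(p\Xi-z)\}/\hat p$. On $\mathcal A$, applying
$\Pi$ does not increase the distance to $\theta$, and makes it at most $10\sqrt n$.
Therefore
$$
\|\ctheta-\theta\|^21_{\mathcal A}\le C(\hat p-p)^2\|\Xi\|^2+C\min\{b^2,n\}.
$$
Finally,
$(\hat p-p)^2\|\Xi\|^2\le12n(\hat p-p)^2+\|\Xi\|^21\{\|\Xi\|^2>12n\}$, and the last
term has mean at most $6$ by \eqref{eq:chisq}. Taking expectations completes the
proof.

\subsection{Proof of Lemma \ref{lem:step}}

Write $u_i=f_i-\bar f$, $a=\bar f-\theta$, $V=\sum_iw_i\|u_i\|^2$ and
$T=\theta+e+\zeta$. Then $\sum_iw_iu_i=0$ and $Q=\|a\|^2+(1-\gamma)V$. Dropping terms
that do not depend on $i$, the update is $\tilde w_i\propto w_i\exp(-\eta q_i)$, with
$$
q_i=(1-\gamma/2)\|u_i\|^2+2\langle u_i,a-e-\zeta\rangle .
$$
Thus $\log(w_j/\tilde w_j)=\eta q_j+\log\sum_iw_i\exp(-\eta q_i)$. For the first term,
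$$
\E q_j=\|f_j-\theta\|^2-\|a\|^2-\frac\gamma2\|u_j\|^2-2\langle u_j,e\rangle
\le\|f_j-\theta\|^2-\|a\|^2+2\|e\|^2/\gamma .
$$
For the second, set
$$
x_i=-\eta(1-\gamma/2-2\eta t^2)\|u_i\|^2-2\eta\langle u_i,a\rangle,\qquad
y_i=2\eta\langle u_i,e\rangle .
$$
By the Jensen and Cauchy--Schwarz inequalities,
$$
\E\log\sum_iw_i\exp(-\eta q_i)\le\log\sum_iw_i\exp(x_i+y_i)
\le\frac12\log\sum_iw_i\exp(2x_i)+\frac12\log\sum_iw_i\exp(2y_i).
$$
The numbers $2y_i$ have $w$-mean zero and range at most $4\eta\sqrt H\|e\|$. By
Hoeffding's lemma, the last term is at most $\eta^2H\|e\|^2\le\eta\|e\|^2/\gamma$.
Also, $|x_i|\le3\eta\sqrt H\|u_i\|\le3/40$, so $\exp(2x_i)\le1+2x_i+4x_i^2$. Hence
$$
\frac12\log\sum_iw_i\exp(2x_i)\le\sum_iw_i(x_i+2x_i^2)
\le-\eta(1-\gamma/2-20\eta H)V=-\eta(1-\gamma)V .
$$
Adding these bounds proves the lemma.

\subsection{Proof of Lemma \ref{lem:measure}}

Let $y=(d\P/d\P'-1)_+$. As $\Psi\ge0$, we have $\E\Psi-\E'\Psi\le\E'[y\Psi]$.
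Maximizing over $\Psi$, and then using $\log x\le x$, gives
$$
y\Psi-\frac\beta Me^\Psi\le y\log\frac{My}\beta
\le y\log\frac{M(\beta+\chi)}\beta+\frac{y^2}{\beta+\chi}.
$$
Now take expectations, using $\E'y\le\chi$ and $\E'y^2\le\chi^2$.

\section{Proof of Proposition \ref{prop:prior}}
\label{app:prior}

Throughout, $A$ is sufficiently large, and $o(1)$ denotes a quantity that tends to
zero as $A\to\infty$, uniformly in $M$.

\subsection{The prior}

\paragraph{The tree.}
Let $a_\ell=A^{2^{1-\ell}}$, so that $a_1=A$ and $a_{\ell+1}=\sqrt{a_\ell}$. Let $r$
be the last index with $a_r\ge3$. For $\ell\le r$, let $b_\ell$ be the largest odd
integer not exceeding $a_\ell$. Then
\begin{equation}
\label{eq:tree}
b_\ell\ge a_\ell/2,\qquad \prod_{\ell\le r}a_\ell=A^2/a_r\ge A^2/9,\qquad
4^r\le4\log^2A .
\end{equation}
Form a rooted tree of height $r$, in which each node at height $\ell$ has $b_\ell$
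children. It has $N=\prod_\ell b_\ell\le A^2$ leaves. Call a set of leaves
\emph{qualified} if the iterated majority of its indicator equals one at the root.

\paragraph{The shares.}
Choose a prime $q$ with $\max\{A,M\}<q\le2AM$, and view the uniform index $J$ as an
element of $\mathbb F_q$. For odd $b<q$, the scheme of \citet{shamir1979} splits a
field element at random into $b$ shares in $\mathbb F_q$. Any majority of the shares
determines the element, and the joint law of any minority does not depend on it.
Apply this recursively from the root, with independent randomness at each node, as in
\citet{benaloh1988}. Each leaf $k$ receives a share $t_k$. The shares of a qualified
set determine $J$, and those of an unqualified set are independent of $J$.

\paragraph{The code.}
Let $x=20\log(AM)$, let $d$ be the smallest even integer with $\sqrt d\ge20Ax$, and let
$L=2^{d/2}$. Draw a codebook of independent $N(0,I_d)$ vectors $u_{k,t,i}$, indexed by
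a leaf $k$, an element $t\in\mathbb F_q$, and $i\le L$. With independent uniform
indices $i_k$, set
$$
\theta_k=u_{k,t_k,i_k},\qquad Y_k=\theta_k+Z_k,\qquad Z_k\sim N(0,I_d).
$$
Concatenating the blocks gives $\theta$ and $Y$ in dimension
$n_0=Nd\le CA^4\log^2(AM)$.

Until the last step, probabilities include the randomness of the codebook. The pairs
$(\theta_k,Z_k)$ are then independent standard normal vectors, independent of $J$, the
shares and the $i_k$. Put $\epsilon=Nqe^{-x}=o(A^{-3})$. Let $\mathcal G$ be the event
that all codewords have squared norm at most $4d$. By \eqref{eq:chisq},
$\P(\mathcal G^c)\le NqL\,2^de^{-3d/2}\le\epsilon$.

For a given codebook, let $F_j(y)=\log\P(J=j\,|\,Y=y)$, and write $F=F_J$.
Differentiating Bayes' formula gives $\nabla F_j=\mu_j-\mu$. Our task is thus to bound
$\E\|\nabla F(Y)\|$ from below.

\subsection{Pivotal leaves}

Let $U(u,y)=\|y\|^2/4-\|y-u\|^2/2$. Then $Le^{U(u,y)}$ is the ratio of the $N(u,I_d)$
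density to the $N(0,2I_d)$ density at $y$. Give leaf $k$ the value
$$
U_k=U(\theta_k,Y_k)=\big(\|\theta_k\|^2+2\langle\theta_k,Z_k\rangle-\|Z_k\|^2\big)/4 .
$$
Diagonalizing this quadratic form shows that $U_k$ has the law of
$\langle G,G'\rangle/\sqrt2$, for independent $G,G'\sim N(0,I_d)$. Given $G$, this is
$N(0,\|G\|^2/2)$. The density of $U_k$ is therefore symmetric, and it is at most
$1/\sqrt d$ because $\E\|G\|^{-2}=1/(d-2)$. On $[-\sqrt d/2,\sqrt d/2]$ it is at least
$0.12/\sqrt d$, because $d/2\le\|G\|^2\le2d$ with probability at least $1/2$.

Give each internal node the median of its children's values. Call a node \emph{high}
if its value exceeds $5x$, \emph{low} if its value is below $-5x$, and \emph{neutral}
otherwise. Call a leaf \emph{pivotal} if, for every non-root node on its path to the
root (itself included), half of that node's siblings are high and the other half are
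low. This property depends only on which of the other leaves are high, low or neutral.

If a leaf is pivotal and neutral, then all nodes on its path are neutral, and none of
their siblings are. Hence \emph{at most one leaf is both pivotal and neutral}.

For odd $b\ge3$, we use the standard bounds
$$
(2b)^{-1/2}\le\binom{b-1}{(b-1)/2}2^{1-b}\le b^{-1/2}.
$$
The upper bound shows that the median of $b$ independent uniform variables has density
at most $\sqrt b$. So the probability $p_\ell$ that a node at height $\ell$ is neutral
satisfies $p_\ell\le\sqrt{b_\ell}\,p_{\ell-1}$. Since
$p_0\le10x/\sqrt d\le1/(2a_1)$, induction gives $p_{\ell-1}\le1/(2a_\ell)$. By symmetry
and independence, a given leaf is pivotal with probability
$$
\pi=\prod_{\ell\le r}\binom{b_\ell-1}{(b_\ell-1)/2}
\Big(\frac{1-p_{\ell-1}}2\Big)^{b_\ell-1}\ge\prod_{\ell\le r}(8b_\ell)^{-1/2}.
$$
By \eqref{eq:tree},
\begin{equation}
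\label{eq:pivotal}
N\pi\ge\prod_{\ell\le r}\frac{\sqrt{a_\ell}}4\ge\frac A{12\log^2A}.
\end{equation}
In particular, $\pi\ge A^{-2}$.

\subsection{A small shift hides the index}

Fix a leaf $k$. Let $\mathcal E_k$ be the event that $k$ is pivotal and that
\begin{equation}
\label{eq:leaf}
x\le U_k\le2x,\qquad\big|\|\theta_k\|^2-d\big|\le d/10,\qquad
|\langle\theta_k,Z_k\rangle|\le d/x .
\end{equation}
By Chebyshev's inequality, \eqref{eq:leaf} has probability at least
$0.12x/\sqrt d-(200+x^2)/d\ge0.1x/\sqrt d\ge c/A$. Hence
$\P(\mathcal E_k)\ge0.1\pi x/\sqrt d\ge cA^{-3}$.

For $0\le t\le h:=8x/d$, let $Y(t)$ be $Y$ with $Z_k$ replaced by $Z_k-t\theta_k$. This
lowers the value of leaf $k$ by
$$
\frac t2\big(\|\theta_k\|^2-\langle\theta_k,Z_k\rangle\big)+\frac{t^2}4\|\theta_k\|^2 .
$$
Under \eqref{eq:leaf}, this amount increases with $t$, and at $t=h$ it lies in
$[3x,5x]$. So the leaf stays neutral, and its final value is at most $-x$. Writing
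$\phi$ for the $N(0,I_d)$ density, \eqref{eq:leaf} also gives
\begin{equation}
\label{eq:shift}
\frac{\phi(Z_k)}{\phi(Z_k-t\theta_k)}
=\exp\big(-t\langle\theta_k,Z_k\rangle+t^2\|\theta_k\|^2/2\big)\le e^9 .
\end{equation}

\paragraph{Before the shift.}
Flag a codeword $u$ in block $l$ if $U(u,Y_l)\ge x$. An unused codeword is independent
of $Y_l$, so by Markov's inequality it is flagged with probability at most $e^{-x}/L$.
Thus, with probability at least $1-\epsilon$, no unused codeword is flagged.

Consider the decoder that reads a share from each block with exactly one flagged
codeword. It reconstructs $J$ if these blocks form a qualified set, and abstains
otherwise. It gives a wrong answer with probability at most $\epsilon$. Consequently,
the probability that it gives an answer of posterior probability below $2^{-1/4}$ is at
most $\epsilon/(1-2^{-1/4})\le7\epsilon$. On $\mathcal E_k$ the set $\{l:U_l\ge x\}$ is
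qualified, so the decoder returns $J$ unless an unused codeword is flagged. Therefore
\begin{equation}
\label{eq:before}
\P\big(F(Y)<-\tfrac14\log2\,\big|\,\mathcal E_k\big)\le8\epsilon/\P(\mathcal E_k)=o(1).
\end{equation}

\paragraph{After the shift.}
Condition on $\mathcal E_k$, and on which of the other leaves are high, low or neutral.
The pairs $(\theta_l,Y_l(h))$ remain independent across leaves, and independent of $J$,
the shares and the $i_l$. Let $\mathcal L$ consist of $k$ and the low leaves. Since $k$
is pivotal, the complement of $\mathcal L$ is unqualified.

For $l\in\mathcal L$, let $\nu_l(u,y)$ be the conditional density of $(\theta_l,Y_l(h))$
with respect to $N(0,I_d)\otimes N(0,2I_d)$. Without the conditioning and the shift, this
density would be $Le^{U(u,y)}$. The conditioning multiplies it by at most $CA$, the shift
multiplies it by at most $e^9$, and it is now supported where $U(u,y)\le-x$. Hence
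$\nu_l\le CALe^{-x}$.

Given the share $t_l=t$, the codebook of block $l$ and the vector $Y_l(h)$ have joint
density
$$
\frac1L\sum_{i=1}^L\nu_l(u_{l,t,i},y)
$$
with respect to the product of the original codebook law and $N(0,2I_d)$. Under that
product law, given $y$, this is an average of $L$ independent terms with mean
$\bar\nu_l(y)=\int\nu_l(u,y)\phi(u)\,du$. Its squared $L^2$ distance from $\bar\nu_l$ is
thus at most $\sup\nu_l/L\le CAe^{-x}$. The density $\bar\nu_l$ does not depend on $t$.

Replace the density of each block in $\mathcal L$ by $\bar\nu_l$. This changes the joint
law of $J$, the codebook and $Y(h)$ by at most $N(CAe^{-x})^{1/2}=o(1)$ in total
variation. After the replacement, the codebook and $Y(h)$ depend only on an unqualified
set of shares, so they are independent of $J$. Since $\sum_je^{F_j}=1$, the mean of
$e^{F(Y(h))}$ is then $1/M$. By Markov's inequality,
\begin{equation}
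\label{eq:after}
\P\big(F(Y(h))>-\tfrac12\log M\,\big|\,\mathcal E_k\big)\le M^{-1/2}+o(1)\le0.71+o(1).
\end{equation}

\subsection{Completing the proof}

Combine \eqref{eq:before}, \eqref{eq:after} and
$\P(\mathcal G^c\,|\,\mathcal E_k)=o(1)$. Given $\mathcal E_k$, with probability at least
$1/4$, the event $\mathcal G$ holds and $F(Y)-F(Y(h))\ge\frac14\log M$. Integrating the
gradient along the shift gives
\begin{align*}
\frac{\P(\mathcal E_k)\log M}{16}
&\le\sqrt{1.1d}\int_0^h\E\big[1_{\mathcal E_k\cap\mathcal G}\,\|\nabla F(Y(t))\|\big]\,dt\\
&\le e^9h\sqrt{1.1d}\ \E\big[1_{\mathcal G}\,1\{k\text{ is pivotal and neutral}\}\,
\|\nabla F(Y)\|\big].
\end{align*}
The second line uses the change of variables $Z_k\mapsto Z_k-t\theta_k$, together with
\eqref{eq:shift}. Since $\P(\mathcal E_k)\ge0.1\pi x/\sqrt d$ and $h\sqrt d=8x/\sqrt d$,
the last expectation is at least $c\pi\log M$.

At most one leaf is pivotal and neutral, so summing over $k$ and using
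\eqref{eq:pivotal} gives
$$
\E\big[1_{\mathcal G}\|\nabla F(Y)\|\big]\ge cN\pi\log M\ge\frac{cA\log M}{\log^2A}.
$$
Hence, for some codebook in $\mathcal G$, the conditional expectation of
$\|\nabla F(Y)\|$ is at least this large. Fixing that codebook gives a finitely supported
prior with $\|\theta\|^2\le4Nd=4n_0$, as required.

\end{document}
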